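\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\qf}{\mathcal{Q}_f}
\newcommand{\q}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the spectral gap for Thurston eigenvalues along a degenerating sequence of quadratic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bennett and Krieger found post-critically finite quadratic rational maps which diverge in moduli space although their Thurston eigenvalues remain in the annulus $\frac1{10}<|\lambda|<1$. We give a short proof of their theorem, with $\frac14$ in place of $\frac1{10}$. The maps are produced by the intermediate value theorem. The gap is read off from one identity, which shows that the inverse of the pushforward operator has a matrix with at most two non-zero entries in each column, all of them uniformly bounded.
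\end{abstract}

\section{Introduction}

Let $f\colon\PP\to\PP$ be a non-Latt\`es rational map whose post-critical set $P_f$ is finite and has at least four points. The associated pullback map $\sigma_f$ on Teichm\"uller space fixes a single point $\star$ \cite{DH}, and the eigenvalues of $d_\star\sigma_f$ are the \emph{Thurston eigenvalues} of $f$.

For unicritical polynomials of degree $d$ with periodic critical point, Buff, Epstein and Koch \cite{BEK} confined these eigenvalues to the annulus $\frac1{4d}<|\lambda|<1$. They asked how such a gap is related to boundedness in moduli space, and to the Lyapunov exponent $L(f)$ of the measure of maximal entropy \cite[Questions 3 and 4]{BEK}. Bennett and Krieger \cite{BK} recently addressed both questions. On the second, they proved the following.

\begin{theorem}[Bennett--Krieger]\label{thm:lyap}
The quantity $e^{L(f)}\min_\lambda|\lambda|$, where $\lambda$ runs over the Thurston eigenvalues of $f$, is unbounded on post-critically finite quadratic rational maps.
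\end{theorem}

They deduce this from their main theorem, which is the next statement with the lower bound $\frac1{10}$. The purpose of this note is to give it a simpler proof. Write $\mathcal M_2$ for the space of M\"obius conjugacy classes of quadratic rational maps, and put
\[
f_c(z)=\frac{z^2-1}{z^2-c},\qquad c\ne1.
\]

\begin{theorem}\label{thm:main}
For each $n\ge2$ there is a parameter $c_n\in(0,1)$ for which both critical points of $f_{c_n}$ lie in one cycle of period $2n+1$, such that
\begin{enumerate}
\item[(i)] $[f_{c_n}]$ tends to infinity in $\mathcal M_2$;
\item[(ii)] all Thurston eigenvalues of all the maps $f_{c_n}$ lie in the annulus $\frac14<|\lambda|<1$.
\end{enumerate}
\end{theorem}

The maps are exactly those of \cite{BK} (Remark~\ref{rem:same}). Up to conjugacy, they belong to a family constructed by Filom and Pilgrim \cite{FP}.

\medskip
\noindent{\bf Strategy of the proof.}
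In \cite{BK}, the maps are taken from the existence theorem of \cite{FP}, and their degeneration comes from Petersen's form of the Pommerenke--Levin--Yoccoz inequality \cite{Pet}. The eigenvalues are reached through Koch's map on moduli space \cite{Koch}. Its characteristic polynomial is computed, the coefficients are estimated by pairing large and small derivatives along the critical cycle, and Rouch\'e's theorem is applied.

We need none of these steps. The Thurston eigenvalues are the eigenvalues of the pushforward $f_*$ on quadratic differentials, and for $f=f_c$ the differentials $\q_x=dz^2/\bigl(z(z-1)(z-x)\bigr)$ satisfy
\[
\frac{2x^2}{1+x}\,f_*\q_x=\q_{f(0)}-\q_{f(x)}.
\]
The coefficient on the left does not involve $c$, so nothing degenerates as $c\to1$. The identity can be inverted on sight, and the lower bound in (ii) then requires only that the finite post-critical points lie in $[0,2)$. A single application of the intermediate value theorem gives parameters with this property, together with the bound $\sqrt{c_n}\ge1-\frac1n$. The proof of Theorem~\ref{thm:main} ends in Section~\ref{ss:bound}, and Theorem~\ref{thm:lyap} is derived in Section~\ref{ss:lyap}.

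\medskip
\noindent{\bf Related work.}
Computing $f_*$ in a basis of partial fractions is the method of \cite{BEK}. General formulas for the pushforward of $x(x-1)\q_x$ are also well known; see Makienko \cite{Mak}. What we add is the observation that, for this family and in the normalisation $\q_x$, the parameter drops out of the coefficients. The formula for $f_c^2$ used in Section~\ref{s:centres}, and its limit $2/(3-z^2)$ at $c=1$, appear in \cite{BK}, where they serve to estimate derivatives. Truncating a map and locating periodic critical points by continuity are standard devices in interval dynamics. The upper bound in (ii) is Thurston's contraction argument. We do not revisit the separate result of \cite{BK} on compact sets of parameters.

\section{The pushforward and the family $f_c$}

\subsection{The pushforward operator}

Let $\qf$ be the space of meromorphic quadratic differentials on $\PP$ whose poles are simple and lie in $P_f$. It has dimension $|P_f|-3$. The pushforward $f_*\q=\sum_h h^*\q$, summed over the local inverse branches $h$ of $f$, maps $\qf$ to itself. The only fact we use about $\sigma_f$ is the following \cite[Propositions 3.1 and 3.2]{DH}.

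\begin{proposition}\label{prop:DH}
The cotangent space to Teichm\"uller space at $\star$ is $\qf$, and the transpose of $d_\star\sigma_f$ is $f_*$. Hence the Thurston eigenvalues of $f$ are the eigenvalues of $f_*\colon\qf\to\qf$.
\end{proposition}

\subsection{The family $f_c$}

From now on $0<c<1$ and $f=f_c$. The critical points are $0$ and $\infty$, and
\[
\sqrt c\longmapsto\infty\longmapsto1\longmapsto0\longmapsto 1/c.
\]
The fibres of $f$ are the orbits of $\iota(z)=-z$, so every meromorphic quadratic differential satisfies
\begin{equation}\label{eq:deck}
f^*f_*\q=\q+\iota^*\q.
\end{equation}
For $a^2\ne c$ we have
\begin{equation}\label{eq:diff}
1-f(z)=\frac{1-c}{z^2-c},\qquad
f(z)-f(a)=\frac{1-c}{a^2-c}\cdot\frac{z^2-a^2}{z^2-c}.
\end{equation}
In particular $(f-1)/f=(c-1)/(z^2-1)$. Taking logarithmic derivatives of this identity and of the second identity in \eqref{eq:diff} gives
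\begin{equation}\label{eq:logder}
\frac{f'}{f\cdot(f-1)}=-\frac{2z}{z^2-1},\qquad
\frac{f'}{f-f(a)}=\frac{2z}{z^2-a^2}-\frac{2z}{z^2-c}.
\end{equation}

\section{Real bitransitive centres}\label{s:centres}

In this section we construct the parameters $c_n$ and show that the corresponding maps degenerate.

\subsection{Existence of the centres}

\begin{proposition}\label{prop:exist}
Let $n\ge2$ and $r=2n-2$. There is $c=c_n\in(0,1)$ with $\sqrt c\ge1-\frac1n$ such that the points $x_j=f^j(0)$ satisfy
\[
x_r=\sqrt c\qquad\text{and}\qquad x_1,\dots,x_r\in(0,1)\cup(1,\sqrt3).
\]
Consequently $P_f$ is the cycle $0\mapsto x_1\mapsto\dots\mapsto x_r\mapsto\infty\mapsto1\mapsto0$, of exact period $2n+1$.
\end{proposition}

\begin{proof}
For $(c,y)\in[0,1]^2$, define $T_c(y)$ by $T_1(1)=1$ and otherwise by
\[
\frac1{T_c(y)}=1+\frac{t^2}{2t+1-c},\qquad t=\max(c-y^2,\,0).
\]
If $0<c<1$ and $y<\sqrt c$, then $f(y)=1+(1-c)/t$. Substituting this into $1/f(z)=1+(1-c)/(z^2-1)$ shows that $T_c(y)=f^2(y)$. Thus $T_c$ is the second iterate of $f$ on $[0,\sqrt c)$, and is the constant $1$ on $[\sqrt c,1]$. Since $t^2/(2t+1-c)\le t/2\le(1-y^2)/2\le1-y$, we have
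\begin{equation}\label{eq:squeeze}
\frac1{2-y}\le T_c(y)\le1.
\end{equation}
In particular $T$ is continuous on the whole square, including the corner $(1,1)$.

Now $T_0\equiv1$, while $T_1(y)=2/(3-y^2)$ maps $[0,1)$ into itself. So $T_c^{n-1}(0)-\sqrt c$ is positive at $c=0$ and negative at $c=1$, and it vanishes at some $c=c_n\in(0,1)$. Induction on \eqref{eq:squeeze} gives $T_c^k(0)\ge k/(k+1)$, whence $\sqrt c\ge1-\frac1n$.

If $T_c^k(0)\ge\sqrt c$ for some $k<n-1$, then all later iterates equal $1$, contrary to the choice of $c$. Therefore $x_{2k}=T_c^k(0)$ for $0\le k\le n-1$. This shows that $x_r=\sqrt c$ and that $0<x_j<\sqrt c$ for even $j$ with $0<j<r$. For odd $j<r$, the first identity in \eqref{eq:diff} gives
\[
x_j=1+\frac{1-c}{c-x_{j-1}^2}>1,\qquad
x_j^2=c+\frac{1-c}{1-x_{j+1}}\le c+\frac{1-c}{1-\sqrt c}<3.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:same}
The function $T_c(y)$ is non-increasing in $c$ and non-decreasing in $y$, so the equation $T_c^{n-1}(0)=\sqrt c$ has only one solution. The parameter of \cite[Section 3.1]{BK} satisfies $0<x_2<x_4<\dots<x_{2n-2}=\sqrt c$, so it is this solution.
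\end{remark}

\subsection{Degeneration of the centres}

\begin{proposition}\label{prop:degen}
As $c\to1$, the class $[f_c]$ tends to infinity in $\mathcal M_2$.
\end{proposition}

\begin{proof}
The fixed points of $f_c$ are the roots of $(z-1)^2(z+1)=(c-1)z$. None of them is $0$ or $\pm1$, and as $c\to1$ one of them, $\zeta$, tends to $-1$. By the first identity in \eqref{eq:logder}, its multiplier is $-2\zeta^2/(1+\zeta)$, which tends to $\infty$. But fixed point multipliers are bounded on compact subsets of $\mathcal M_2$, because their elementary symmetric functions are continuous on $\mathcal M_2$ \cite[Lemma 3.1]{Mil}.
\end{proof}

\section{The spectral gap}

We first compute $f_*$, and then read off the bounds on its eigenvalues.

\subsection{Computing the pushforward}

Set
\[
\q_x=\frac{dz^2}{z(z-1)(z-x)}\quad(x\in\mathbb C),\qquad \q_\infty=0,\qquad
\rho(x)=\frac{2x^2}{1+x}.
\]

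\begin{lemma}\label{lem:key}
For every $x>0$ we have $\rho(x)\,f_*\q_x=\q_{f(0)}-\q_{f(x)}$.
\end{lemma}

\begin{proof}
As $f^*$ is injective, it is enough to compare the pullbacks of the two sides. By \eqref{eq:deck},
\[
f^*f_*\q_x=\frac{dz^2}{z(z-1)(z-x)}-\frac{dz^2}{z(z+1)(z+x)}
=\frac{2(1+x)\,dz^2}{(z^2-1)(z^2-x^2)}.
\]
The product of the two identities in \eqref{eq:logder} is
\[
f^*\q_{f(a)}=\frac{4z^2}{z^2-1}\left(\frac1{z^2-c}-\frac1{z^2-a^2}\right)dz^2.
\]
This remains true when $a^2=c$, since both sides then vanish. Subtracting the case $a=x$ from the case $a=0$ gives
\[
f^*\bigl(\q_{f(0)}-\q_{f(x)}\bigr)=\frac{4x^2\,dz^2}{(z^2-1)(z^2-x^2)}=\rho(x)\,f^*f_*\q_x.\qedhere
\]
\end{proof}

\subsection{Bounding the eigenvalues}\label{ss:bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c_n$ from Proposition~\ref{prop:exist}. Then $c_n\to1$, so (i) follows from Proposition~\ref{prop:degen}.

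For (ii), fix $n$ and write $f=f_{c_n}$, $e_j=\q_{x_j}$ and $\rho_j=\rho(x_j)$ for $1\le j\le r$. Each $e_j$ lies in $\qf$ and is the only one of these differentials with a pole at $x_j$. Since $\dim\qf=r$, they form a basis. Lemma~\ref{lem:key} reads
\begin{equation}\label{eq:matrix}
f_*(\rho_je_j)=e_1-e_{j+1}\quad(1\le j<r),\qquad f_*(\rho_re_r)=e_1.
\end{equation}
Hence $f_*$ is surjective, so invertible, and
\[
f_*^{-1}e_1=\rho_re_r,\qquad f_*^{-1}e_{j+1}=\rho_re_r-\rho_je_j\quad(1\le j<r).
\]
The function $\rho$ is increasing on $(0,\infty)$, so $0<\rho_r<\rho(1)=1$ and $0<\rho_j<\rho(2)<3$. In each column of the matrix of $f_*^{-1}$, the absolute values of the entries therefore sum to less than $4$. The largest column sum is the $\ell^1$ operator norm, so every eigenvalue $\lambda$ of $f_*$ satisfies $|\lambda|^{-1}<4$.

For the upper bound, let $f_*\q=\lambda\q$ with $0\ne\q\in\qf$. Then $\q$ has a pole at some $x_j$, whereas $\iota^*\q$ does not, because $-x_j\notin P_f$. So the meromorphic function $\iota^*\q/\q$ is not constant, and it is non-real on some open set. There the triangle inequality for $\q+\iota^*\q$ is strict, and \eqref{eq:deck} gives
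\[
|\lambda|\int_{\PP}|\q|=\frac12\int_{\PP}|f^*f_*\q|=\frac12\int_{\PP}|\q+\iota^*\q|<\int_{\PP}|\q|.
\]
Thus $|\lambda|<1$, and Proposition~\ref{prop:DH} completes the proof.
\end{proof}

\begin{remark}
The constant improves with little extra work. By \eqref{eq:matrix}, an eigenvector $\sum b_j\rho_je_j$ satisfies $b_j=-\lambda\rho_{j+1}b_{j+1}$ for $j<r$, and $\sum b_j=\lambda\rho_1b_1$. Hence $b_r\ne0$ and
\[
1+\sum_{k=1}^r\rho_r\rho_{r-1}\cdots\rho_{r-k+1}\,(-\lambda)^k=0.
\]
By the Enestr\"om--Kakeya theorem \cite{ASV}, the roots of a polynomial $\sum a_kz^k$ with positive coefficients have modulus at least $\min_k a_k/a_{k+1}$. So $|\lambda|>1/\rho(\sqrt3)=(1+\sqrt3)/6>0.45$.
\end{remark}

\subsection{The Lyapunov exponent}\label{ss:lyap}

Since $c_n\to1$, Theorem~\ref{thm:lyap} follows from Theorem~\ref{thm:main}(ii) and the estimate below. The estimate is due to Bennett and Krieger, who obtain it from DeMarco's formula \cite{DeM}. For completeness we give a version of their argument which uses only two standard properties of the measure of maximal entropy $\mu$: it is supported on the Julia set, and $f^*\mu=2\mu$ \cite{Lyu}. The latter makes $\mu$ invariant under both $f$ and $\iota$.

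\begin{proposition}
For $n\ge2$ we have $L(f_{c_n})\ge\frac18\log\frac1{1-c_n}-\frac14\log2$.
\end{proposition}

\begin{proof}
Write $c=c_n$, $f=f_c$ and $\eps=1-c$. The Julia set avoids $\pm P_f$, and in particular $\infty$, so all the integrands below are continuous on it. For finite $a\in P_f$ put $u(a)=\int\log|z-a|\,d\mu$. By symmetry, $\int\log|z^2-a^2|\,d\mu=2u(a)$. Using the invariance of $\mu$ and the first identity in \eqref{eq:logder}, we get
\[
L(f)=\int\log|f'|\,d\mu=\log2+2u(0)-u(1).
\]
Define $V$ on $P_f$ by $V(\infty)=u(1)-\log\eps$ and $V(a)=u(a)+V(\infty)$ for finite $a$. Then $V(1)=2V(\infty)+\log\eps$. Integrating the logarithms of the absolute values in \eqref{eq:diff} gives
\[
V(\infty)=2V(\sqrt c),\qquad V(f(a))=2V(a)+\log|f(a)-1|\quad(a\ne\sqrt c,\infty).
\]
The finite points of $P_f$ lie in $[0,2)$, so $V\circ f\le2V$ on all of $P_f$. Going once round the cycle yields $V\le2^{2n+1}V$, that is, $V\ge0$.

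The case $a=0$ now gives $2V(0)\ge\log(c/\eps)$, and the case $a=1$ gives $V(0)=2V(1)$. Since $u(1)=\frac12(V(1)+\log\eps)$ and $u(0)=V(0)-u(1)+\log\eps$, we conclude that
\[
L(f)=\log2+\tfrac54V(0)+\tfrac12\log\eps\ \ge\ \log2+\tfrac58\log c+\tfrac18\log\tfrac1\eps.
\]
Finally, $c\ge\frac14$ by Proposition~\ref{prop:exist}.
\end{proof}

\end{document}
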